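# A short proof of the Girardin–Lam theorem on the invasion of open space by two competitors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girardin and Lam determined the speeds at which two Lotka–Volterra competitors invade an empty habitat, including the nonlocally pulled speed of the stronger but slower species. We prove their theorem for all parameters, using only the classical maximum principle, standard parabolic estimates and the classical theory of invasion of an occupied habitat. The second speed is read off from the size of the solution on a ray $x=st$, and the only barrier built for the system is an explicit smooth perturbation of the minimal travelling wave. The same lemmas give the other two theorems of their paper.

## 1. Introduction

### 1.1 The theorem

Fix $d,r>0$ and $0<a<1<b$, and consider on $(0,\infty)\times\mathbb R$ the system
$$
\begin{aligned}
u_t&=u_{xx}+F(u,v), & F(u,v)&=u(1-u-av),\\
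v_t&=dv_{xx}+G(u,v), & G(u,v)&=rv(1-v-bu).
\end{aligned}
$$
A *solution* is the bounded classical solution with continuous initial data $u_0,v_0:\mathbb R\to[0,1]$, neither identically zero. Thus $0<u,v\le1$ for $t>0$.

For an interval $J$ of speeds, we write "$w\to w_\infty$ *on* $J$" if
$$
\lim_{t\to\infty}\ \sup_{x/t\in K}|w(t,x)-w_\infty|=0
$$
for every closed interval $K\subset J$, bounded or not.

The theorem involves the speed $c_0=c_{\rm LLW}\in[2\sqrt{1-a},2]$ at which $u$ invades a habitat fully occupied by $v$. It is both a spreading speed and a minimal wave speed ([K, LLW, LWL], recalled in [GL, §1]). We use these two classical facts, and no other published result on the system.

**(S)** Let $(U,V)$ be a solution with $U_0<1$ compactly supported and $V_0\equiv1$. Then $(U,V)\to(1,0)$ on $[0,c_0)$.

**(W)** There are smooth functions $\varphi,\psi$ on $\mathbb R$ with $\varphi'<0<\psi'$, $(\varphi,\psi)(-\infty)=(1,0)$, $(\varphi,\psi)(+\infty)=(0,1)$ and
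$$
\varphi''+c_0\varphi'+F(\varphi,\psi)=0,\qquad d\psi''+c_0\psi'+G(\varphi,\psi)=0 .
$$

For $c\ge2\sqrt{1-a}$, let $\lambda(c)\in(0,c/2]$ be the smaller root of $\lambda^2-c\lambda+1-a=0$, and put
$$
f(c)=2\lambda(c)+2\sqrt a .
$$
Both functions are continuous and strictly decreasing, and $f(2)=2$. Finally, set
$$
\sigma=2\sqrt{rd},\qquad c_*=\min\{c\ge c_0:\ f(c)\le\max(\sigma,2)\}\in[c_0,2].
$$

**Theorem 1** (Girardin–Lam [GL, Theorem 1.1]). *Suppose that $u_0$ and $v_0$ vanish on a right half-line. Then:*

1. *$u\to0$ on $(2,\infty)$, and $v\to0$ on $(\sigma,\infty)$;*
2. *$(u,v)\to(1,0)$ on $[0,c_*)$;*
3. *if $\sigma>2$, then $(u,v)\to(0,1)$ on $(c_*,\sigma)$.*

This contains all three cases of the original statement, because
$$
c_*=\begin{cases}
2&\text{if }\sigma\le2,\\[2pt]
\sqrt{rd}-\sqrt a+\dfrac{1-a}{\sqrt{rd}-\sqrt a}&\text{if }2<\sigma<f(c_0),\\[6pt]
c_0&\text{if }\sigma\ge f(c_0).
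\end{cases}
$$
When $\sigma<2$, parts 1 and 2 together give $\sup_{x\ge0}v(t,x)\to0$. We do not assume linear determinacy, that is, $c_0=2\sqrt{1-a}$.

### 1.2 Earlier proofs

I know of two approaches to Theorem 1.

*Global barriers.* Girardin and Lam [GL] glue super- and subsolutions from many pieces along implicitly defined moving interfaces. They use travelling waves of a perturbed system, the continuity of the minimal speed in the parameters, and the exact decay rates of noncritical waves. The last of these needs a phase-space analysis and a sliding argument.

*Hamilton–Jacobi equations.* Liu, Liu and Lam [LLL1, LLL2] developed a more direct method for $a,b<1$, and they discuss the present case in [LLL2, §6]. They estimate $u$ through half-relaxed limits and a Hamilton–Jacobi equation with a discontinuous Hamiltonian. They then turn an estimate along a ray into an upper bound on the speed, by comparison with suitable travelling waves [LLL1, Lemma 2.4]. The method is surveyed in [LWY].

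Nonlocal pulling was first found by Holzer and Scheel [HS] in a partially decoupled system. Giletti and Guo [GG] recently gave a simple comparison proof of it for a scalar equation. For the competition system they build on [GL]. A scalar argument does not supply the upper bound for the system, where $c_0$ may exceed $2\sqrt{1-a}$.

### 1.3 What is new

The contribution is the proof. It rests on the following two-sided criterion.

**Proposition 2.** *Let $(u,v)$ be any solution, and let $c_0<c<s$.*

*(a) If $\liminf_{t\to\infty}e^{\lambda(c)(s-c)t}u(t,st)>0$, then $(u,v)\to(1,0)$ on $[0,c)$.*

*(b) If $u(t,st)=O(e^{-\mu t})$ for some $\mu>\lambda(c)(s-c)$, and $v(t,st)\to1$, then $(u,v)\to(0,1)$ on $(c,s]$.*

Part (b) is the analogue for $b>1$ of [LLL1, Lemma 2.4], from which I take the idea of cutting along a ray. There are two simplifications.

**One explicit barrier proves (b).** We move the minimal wave at the excessive speed $c$ and add a slow tail by hand:
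$$
\Phi(\xi)=\varphi(\xi)+\frac{\varepsilon}{1+e^{\ell\xi}},\qquad \Psi(\xi)=\psi(\xi)-\varepsilon .
$$
This needs no perturbed system, no continuity of $c_0$, no noncritical wave and no asymptotic expansion of any wave.

Perturbations of this kind go back to Fife–McLeod [FM] and Rothe [R]. Wu, Xiao and Zhou [WXZ] use a time-dependent one, with asymptotic speed $c_0$, to refine Theorem 1 when the front is pushed and there is no nonlocal pulling. The observation here is that at any speed $c>c_0$ a fixed profile works, and that it covers the pulled, pushed and nonlocally pulled cases at once.

**Rays suffice in both directions.** We apply (a) just ahead of the leading front and (b) just behind it. On those rays, the bounds needed on $u$ are the elementary ones for $u_t=u_{xx}+u$. So no barrier has to be matched across the leading front, nothing is glued, and no Hamilton–Jacobi equation appears.

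The scalar subsolutions and the compactness argument below are standard (compare [AW, DGM, GL, LLL1]). We include their proofs.

## 2. Standard tools

### Comparison

For real numbers $u,v,\bar u,\underline v$, put $P=\bar u-u$ and $Q=v-\underline v$. Then
$$
\begin{aligned}
F(\bar u,\underline v)-F(u,v)&=(1-\bar u-u-a\underline v)P+auQ,\\
G(u,v)-G(\bar u,\underline v)&=r(1-v-\underline v-b\bar u)Q+rbvP .
\end{aligned}\tag{1}
$$
Call a bounded classical pair $(\bar u,\underline v)$ a *supersolution* if
$$
\bar u_t\ge\bar u_{xx}+F(\bar u,\underline v),\qquad \underline v_t\le d\underline v_{xx}+G(\bar u,\underline v).
$$
If $(u,v)$ is a solution, then by (1) the pair $(P,Q)$ satisfies linear parabolic inequalities with bounded coefficients and nonnegative couplings $au$ and $rbv$. By the maximum principle for weakly coupled systems [PW, Ch. 3], the inequalities $u\le\bar u$ and $v\ge\underline v$ hold in $\{t\ge T\}$, or in $\{t\ge T,\ x\le st\}$, as soon as they hold on the parabolic boundary. Note that $\bar u$ and $\underline v$ need not take values in $[0,1]$.

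Choosing $U_0\le u_0$ in (S), we get $u\ge U$ and $v\le V$. Hence every solution satisfies
$$
(u,v)\to(1,0)\quad\text{on }[0,c_0).\tag{2}
$$

In scalar comparisons, we regard the other component as a given coefficient.

### One species in open space

Let $(w,D,\rho,h)$ stand for either $(u,1,1,av)$ or $(v,d,r,bu)$, so that
$$
w_t=Dw_{xx}+\rho w(1-w-h).
$$
For $s>0$, put $I_w(s)=\dfrac{s^2}{4D}-\rho$.

**Lemma 3.** *Let $s>0$.*

*(a) If $w_0$ vanishes on a right half-line, there is $C$ such that $w(t,x)\le Ce^{-I_w(s)t}$ for $x\ge st$.*

*(b) Suppose that $h\to0$ on $(s_0,\infty)$ for some $s_0<s$. If $\mu\ge0$ and $\mu>I_w(s)$, then $\liminf_{t\to\infty}e^{\mu t}w(t,st)>0$.*

*Proof.* (a) Let $k=s/(2D)$. The function $Ce^{-kx+(Dk^2+\rho)t}$ solves $z_t=Dz_{xx}+\rho z$, and lies above $w_0$ at $t=0$ if $C$ is large. It therefore lies above $w$. Finally, $ks-Dk^2-\rho=I_w(s)$.

(b) Choose $\omega\in(0,1)$ so small that $2\delta:=\mu-I_w(s)-D\omega^2>0$. Put $y=x-st+1$ and
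$$
z=\eta\,e^{-\mu t}e^{-sy/(2D)}\sin(\omega y)\qquad\text{for }0\le y\le\pi/\omega .
$$
Then
$$
0\le z\le\eta,\qquad z_t-Dz_{xx}=(\rho-2\delta)z.\tag{3}
$$
Choose $T>0$ such that $\rho h\le\delta$ for $t\ge T$ and $y\ge0$. Then choose $\eta\in(0,\delta/\rho]$ such that $z\le w$ at $t=T$. By (3), $z_t-Dz_{xx}\le\rho z(1-z-h)$ for $t\ge T$. Since $z$ vanishes on the sides of the strip, $w\ge z$ for $t\ge T$. Evaluate at $y=1$. ∎

### Filling a wedge

**Lemma 4.** *Let $0\le s_1<s_2$.*

*(a) If $\liminf_{t\to\infty} u(t,s_it)>0$ for $i=1,2$, then $(u,v)\to(1,0)$ on $(s_1,s_2)$.*

*(b) If $\liminf_{t\to\infty} v(t,s_it)>0$ for $i=1,2$, and $u\to0$ on $[s_1,s_2]$, then $v\to1$ on $(s_1,s_2)$.*

*Proof.* Let $w=u$ in case (a) and $w=v$ in case (b). For $T$ large, $\sup h<1$ in the wedge $\{t\ge T,\ s_1t\le x\le s_2t\}$. Small positive constants are therefore subsolutions there, so $w$ has a positive lower bound in the wedge.

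Let $t_n\to\infty$, with $x_n/t_n$ in a compact subset of $(s_1,s_2)$. By parabolic estimates, a subsequence of $(u,v)(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to a pair $(\hat u,\hat v):\mathbb R^2\to[0,1]^2$ that solves the system. It suffices to identify this limit.

In case (b), $\hat u=0$ and $\inf\hat v>0$. Comparison with the logistic ODE, started at a time tending to $-\infty$, gives $\hat v=1$.

In case (a), let $m=\inf\hat u>0$ and $M=\sup\hat v$. Since $b>1$,
$$
\hat u_t\ge\hat u_{xx}+\hat u(1-aM-\hat u),\qquad \hat v_t\le d\hat v_{xx}+r\hat v(1-m-\hat v).
$$
The same ODE comparison gives $m\ge1-aM$ and $M\le1-m$. Thus $M\le aM$, so $M=0$ and $m=1$. ∎

## 3. Proof of Proposition 2

Write $\lambda=\lambda(c)$. Since $c>c_0\ge2\sqrt{1-a}$, this root is simple. Hence every $\ell>\lambda$ close enough to $\lambda$ satisfies
$$
\gamma:=c\ell-\ell^2-(1-a)>0.\tag{4}
$$

### Part (a)

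Fix $\ell\in(\lambda,2\lambda)$ satisfying (4). Put $\xi=x-ct+1$ and
$$
z=\eta\,(e^{-\lambda\xi}-e^{-\ell\xi}),\qquad0<\eta\le\gamma .
$$
For $\xi\ge0$ we have $z\ge0$ and
$$
z_t-z_{xx}-(1-a)z=-\eta\gamma e^{-\ell\xi}\le-\eta^2e^{-2\lambda\xi}\le-z^2 .
$$
As $v\le1$, the function $z$ is a subsolution of the equation for $u$ in $\{t\ge1,\ ct-1\le x\le st\}$.

It vanishes on the left side of this region, and it is at most $\eta e^{-\lambda(s-c)t}$ on the right side. By the hypothesis and the positivity of $u$, we have $z\le u$ on the whole parabolic boundary if $\eta$ is small. Therefore
$$
u(t,ct)\ge\eta(e^{-\lambda}-e^{-\ell})>0\qquad\text{for }t\ge1 .
$$
Also $u(t,0)\to1$ by (2). Lemma 4(a) gives $(u,v)\to(1,0)$ on $(0,c)$, and (2) extends this to $[0,c)$. ∎

### Part (b)

Fix $\ell>\lambda$ satisfying (4) and $\ell(s-c)<\mu$. With $(\varphi,\psi)$ from (W), set
$$
p(\xi)=\frac1{1+e^{\ell\xi}},\qquad\Phi=\varphi+\varepsilon p,\qquad\Psi=\psi-\varepsilon .
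$$

**Step 1. For all small $\varepsilon>0$, the pair $(\Phi,\Psi)(x-ct)$ is a supersolution.**

We must show that
$$
N_1=-\Phi''-c\Phi'-F(\Phi,\Psi)\quad\text{and}\quad N_2=d\Psi''+c\Psi'+G(\Phi,\Psi)
$$
are nonnegative. By (W), and by (1) with $P=\varepsilon p$ and $Q=\varepsilon$,
$$
\begin{aligned}
N_1&=(c-c_0)|\varphi'|+\varepsilon(pA-a\varphi)+\varepsilon^2p(p-a),\\
N_2&=(c-c_0)\psi'+r\varepsilon B+r\varepsilon^2(bp-1),
\end{aligned}
$$
where
$$
A=2\varphi+a\psi-1-\frac{p''+cp'}{p},\qquad B=2\psi+b\varphi-1-bp\psi .
$$
Since $p'/p=-\ell(1-p)$ and $p''/p=\ell^2(1-p)(1-2p)$, we have
$$
(pA-a\varphi)(-\infty)=1-a,\quad A(+\infty)=\gamma,\quad B(-\infty)=b-1,\quad B(+\infty)=1 .
$$
All four limits are positive.

Next, the function $q=-\varphi'/\varphi>0$ satisfies
$$
q'+c_0q=q^2+1-\varphi-a\psi\ge\tfrac12(1-a)\qquad\text{for large }\xi .
$$
Integrating gives $\liminf_{\xi\to+\infty}q\ge(1-a)/(2c_0)>0$.

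Hence there are $\delta,L>0$, independent of $\varepsilon$, with the following properties.

- For $\xi\le-L$, we have $pA-a\varphi\ge\delta$. So $N_1\ge\varepsilon(\delta-\varepsilon)$.
- For $\xi\ge L$, we have $A\ge\delta$ and $(c-c_0)|\varphi'|\ge\delta\varphi$. So $N_1\ge(\delta-\varepsilon)(\varphi+\varepsilon p)$.
- For $|\xi|\ge L$, we have $B\ge\delta$. So $N_2\ge r\varepsilon(\delta-\varepsilon)$.

On $[-L,L]$, the terms $(c-c_0)|\varphi'|$ and $(c-c_0)\psi'$ have positive minima, and all other terms are $O(\varepsilon)$. Thus $N_1,N_2\ge0$ on $\mathbb R$ for all small $\varepsilon$.

**Step 2. Comparison in $\{x\le st\}$.**

Fix such an $\varepsilon$. By the hypotheses and $\ell(s-c)<\mu$, there is $T>0$ such that
$$
u(t,st)\le\varepsilon p\big((s-c)t\big),\qquad v(t,st)\ge1-\varepsilon\qquad\text{for }t\ge T .
$$
Since $p$ is decreasing and $\Psi\le1-\varepsilon$, the inequalities
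$$
u(t,x)\le\Phi(x-ct-X),\qquad v(t,x)\ge\Psi(x-ct-X)\tag{5}
$$
hold on $\{t\ge T,\ x=st\}$ for every $X\ge0$. Since $(\Phi,\Psi)(-\infty)=(1+\varepsilon,-\varepsilon)$, they also hold on $\{t=T,\ x\le sT\}$ if $X$ is large. By comparison, (5) holds throughout $\{t\ge T,\ x\le st\}$.

Finally, $(\Phi,\Psi)(+\infty)=(0,1-\varepsilon)$. So for every $c'\in(c,s]$,
$$
\limsup_{t\to\infty}\ \sup_{c't\le x\le st}\big(u+|1-v|\big)\le\varepsilon .
$$
Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

For $c_0\le c<s$, the equation defining $\lambda(c)$ gives
$$
I_u(s)-\lambda(c)(s-c)=\Big(\frac s2-\lambda(c)\Big)^2-a .
$$
Since $s/2>\lambda(c)$, it follows that
$$
I_u(s)-\lambda(c)(s-c)\quad\text{has the sign of}\quad s-f(c).\tag{6}
$$

**Part 1.** Apply Lemma 3(a), noting that $I_u(s)>0$ for $s>2$ and $I_v(s)>0$ for $s>\sigma$.

**Part 2.** If $c_*=c_0$, this is (2). Otherwise let $c\in(c_0,c_*)$. By the definition of $c_*$, we can choose $s$ with
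$$
\max(\sigma,2)<s<f(c).
$$
Then $s>c$, and by (6) the positive number $\mu=\lambda(c)(s-c)$ exceeds $I_u(s)$. Since $v\to0$ on $(\sigma,\infty)$, Lemma 3(b) gives $\liminf e^{\mu t}u(t,st)>0$. By Proposition 2(a), $(u,v)\to(1,0)$ on $[0,c)$. Let $c\uparrow c_*$.

**Part 3.** Let $\sigma>2$. We know that $u\to0$ on $(2,\infty)$ and that $I_v<0$ on $(2,\sigma)$. So Lemma 3(b) with $\mu=0$ gives $\liminf v(t,st)>0$ for every $s\in(2,\sigma)$. By Lemma 4(b), $v\to1$ on $(2,\sigma)$.

Now let $c\in(c_*,\sigma)$, so that $c>c_0$ and $f(c)<\sigma$. Take any $s$ with
$$
\max(2,c,f(c))<s<\sigma .
$$
Then $v(t,st)\to1$. Moreover $u(t,st)=O(e^{-I_u(s)t})$ by Lemma 3(a), and $I_u(s)>\lambda(c)(s-c)$ by (6). By Proposition 2(b), $(u,v)\to(0,1)$ on $(c,s]$. Let $s\uparrow\sigma$ and then $c\downarrow c_*$. ∎

## 5. The other two theorems of Girardin and Lam

The same tools describe the pairs of speeds produced by more general data. For $c_1\ge\sigma$, let $\beta\in(0,c_1/(2d)]$ be the smaller root of $d\beta^2-c_1\beta+r=0$.

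**Theorem 5** ([GL, Theorem 1.2]). *Let $c_1\ge\sigma$ and $c_0\le c_2\le c_1$. Suppose that a solution satisfies*
$$
c_2=\sup\{c>0:\ (u,v)\to(1,0)\text{ on }[0,c]\},
$$
*and that either $e^{\beta x}v_0(x)$ is bounded or $v\to0$ on $(c_1,\infty)$. Then $f(c_2)\le c_1$.*

*Proof.* The first alternative gives $v\le Ce^{-\beta(x-c_1t)}$ by comparison, and so implies the second. If $f(c_2)>c_1$, choose $s\in(c_1,f(c_2))$ and then $c\in(c_2,s)$ with $s<f(c)$. By (6), Lemma 3(b) and Proposition 2(a), $(u,v)\to(1,0)$ on $[0,c)$. This contradicts $c>c_2$. ∎

**Theorem 6** ([GL, Theorem 1.3]). *Let $c_1\ge\sigma$, $c_0\le c_2<c_1$ and $f(c_2)\le c_1$. Then some solution converges to $(1,0)$ on $(-\infty,c_2)$, to $(0,1)$ on $(c_2,c_1)$, and to $(0,0)$ on $(c_1,\infty)$.*

In [GL] all the inequalities are assumed strict, which our proof does not need. For speeds with exponentially decaying data, see also [LLL2].

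*Proof.* **Step 1. Lemma 3 for exponential data.** Let $w_0=\min(1,e^{-\kappa x})$ with $\kappa>0$. We claim that both conclusions of Lemma 3 hold with $I_w$ replaced by
$$
\tilde I_w(s)=\max_{0\le k\le\kappa}\,(ks-Dk^2-\rho).
$$
This function is continuous and strictly increasing for $s>0$.

For (a), use the maximizing $k$ in the same proof. For (b), if $s\le2D\kappa$ then $\tilde I_w(s)=I_w(s)$, and there is nothing new to prove.

If $s>2D\kappa$, replace $\sin(\omega y)$ by $\sinh(\omega y)$ with $\omega=s/(2D)-\kappa$, and work on $y\ge0$. Then (3) holds with $2\delta=\mu-\tilde I_w(s)$, and $z\le\eta e^{-\kappa y}$. We have $w_t\ge Dw_{xx}-Cw$ for some $C$, and $w_0$ is nonincreasing. The heat kernel therefore gives $w(T,\cdot)\ge\frac12e^{-CT}w_0$. So $z\le w$ at $t=T$ for small $\eta$, and the rest of the proof is unchanged.

**Step 2. The data.** Put $\mu_*=\lambda(c_2)(c_1-c_2)$. By (6), $0<\mu_*\le c_1^2/4-1$. Hence there is $\alpha\in(0,c_1/2]$ with $\alpha c_1-\alpha^2-1=\mu_*$. Take
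$$
u_0=\min(1,e^{-\alpha x}),\qquad v_0=\min(1,e^{-\beta x}).
$$
Then $\tilde I_u(c_1)=\mu_*>0$ and $\tilde I_v(c_1)=0$.

By Step 1, $v\to0$ on $(c_1,\infty)$, and $u\to0$ on $(s_0,\infty)$ for some $s_0\in(0,c_1)$. Step 1 with $\mu=0$ and Lemma 4(b) then give $v\to1$ on $(s_0,c_1)$.

**Step 3. The second front.** The function $c\mapsto\lambda(c)(c_1-c)$ is strictly decreasing on $[c_0,c_1]$ and equals $\tilde I_u(c_1)$ at $c=c_2$.

If $c_0<c<c_2$, then $\tilde I_u(s)<\lambda(c)(s-c)$ for $s$ slightly above $c_1$. Step 1 and Proposition 2(a) give $(u,v)\to(1,0)$ on $[0,c)$. Together with (2), this proves convergence on $[0,c_2)$.

If $c_2<c<c_1$, then $\tilde I_u(s)>\lambda(c)(s-c)$ for all $s$ slightly below $c_1$. Step 1 and Proposition 2(b) give $(u,v)\to(0,1)$ on $(c,s]$, and hence on $(c_2,c_1)$.

It remains to treat $x\le0$. Take $U_0$ in (S) supported in $[-1,0]$. For every $x_0\le0$ we have $u_0\ge U_0(\cdot-x_0)$, so $u(t,x_0)\ge U(t,0)$ and $v(t,x_0)\le V(t,0)$. Thus $(u,v)\to(1,0)$ uniformly in $x\le0$. ∎
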